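\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}

\def\ov{\overline}
\def\wh{\widehat}

\numberwithin{equation}{section}

\begin{document}

\title{Thin subdiagrams and tower heights of Bratteli diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the criterion of Adamska, Bezuglyi, Karpel and Kwiatkowski for the path space of a subdiagram of a Bratteli diagram to have measure zero. One intersection of nested compact sets shows that the largest mass which an ergodic measure gives to this path space is the limit of the largest ratio of tower heights. The diagram need not be simple, and the subdiagram is arbitrary. The criterion has to be understood as a statement about all ergodic measures together. We show by an example that its ``only if'' part is false for one measure fixed in advance, and we determine what is true in that case.
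\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{Motivation and main results}
Let $\ov B$ be a subdiagram of a Bratteli diagram $B$, and let $W_n$ be its set of vertices at level $n$. For $w\in W_n$, denote by $h_w^{(n)}$ and $\ov h_w^{(n)}$ the numbers of paths from the root to $w$ in $B$ and in $\ov B$. It is natural to ask whether these numbers detect that the path space $X_{\ov B}$ is negligible in $X_B$. The main result of Adamska, Bezuglyi, Karpel and Kwiatkowski on this question is \cite[Theorem 4.4]{ABKK}. It asserts, for a simple diagram $B$, a vertex subdiagram $\ov B$, and any ergodic probability measure $\mu$, that $\mu(X_{\ov B})=0$ is equivalent to the condition
\begin{equation}\label{cond}
\forall\varepsilon>0\quad \exists n\quad \forall w\in W_n:\qquad \frac{\ov h_w^{(n)}}{h_w^{(n)}}<\varepsilon .
\end{equation}
Edge subdiagrams are covered by \cite[Remark 4.8]{ABKK}. The theorem is restated in the surveys \cite{BK16} and \cite{BK20}, and related questions for diagrams with infinite levels are studied in \cite{BJKRS}.

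The word ``any'' admits two readings, which lead to two questions.

(A) Is (\ref{cond}) equivalent to the equality $\mu(X_{\ov B})=0$ for \emph{all} ergodic $\mu$?

(B) Is (\ref{cond}) equivalent to the equality $\mu(X_{\ov B})=0$ for \emph{one} ergodic $\mu$, fixed in advance?

The property in (A) is called \emph{thinness} \cite{GPS04}, and this is the form in which the theorem is applied in \cite[Corollary 4.7]{ABKK}. We answer (A) affirmatively, for every diagram and every subdiagram, by proving the formula
\begin{equation}\label{formula}
\max_{\mu\ \mathrm{ergodic}}\mu(X_{\ov B})=\lim_{n\to\infty}\ \max_{w\in W_n}\frac{\ov h_w^{(n)}}{h_w^{(n)}} .
\end{equation}
It also gives the ``if'' part of (B) in general, and all of (B) for uniquely ergodic diagrams. The remaining part of (B) cannot be proved, because it is false, already for a simple diagram with two vertices at each level. The gap in \cite{ABKK} is in Lemma 4.5, where the pointwise ergodic theorem is applied at all vertices of a level, although it gives convergence only along $\mu$-almost every path.

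The ideas behind our proof are classical. Formula (\ref{formula}) is the analogue for tail equivalence of the fact that the orbit capacity \cite{LW00} of a closed set is its largest invariant measure; see \cite[Section 2.1]{Niu}. The closest argument we know is the compactness argument of Glasner and Weiss \cite[Lemma 2.5]{GW95}, in the form given by Melleray and Robert \cite[Section 3.1]{MR}. It compares two clopen sets by taking a cluster point of uniform measures on finite orbits. Invariant measures on Bratteli diagrams are described through decreasing convex sets in \cite[Section 3]{ABKK} and \cite{BKK19}.

To deduce (A) from that comparison argument, one would pass from ergodic to invariant measures by the ergodic decomposition, use compactness to find a uniformly small clopen neighborhood of $X_{\ov B}$, and use compactness again to turn measures into path counts. We shorten this route by letting the neighborhood and the set of measures shrink \emph{at the same time}. A single intersection then produces a measure attaining the maximum in (\ref{formula}). The proof needs no ergodic theorem, ergodic decomposition, dimension group, or auxiliary lemma. It cites only the weak$^*$ compactness of the set of probability measures and the existence of an extreme point in a nonempty compact convex set (Krein--Milman).

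The rest of this section fixes notation. Section~\ref{main section} contains the proof of (\ref{formula}) and two corollaries. Question (B) is settled in Section~\ref{single}, and the explicit counterexample is in Section~\ref{example}. The proof of the main theorem does not depend on the last two sections.

\subsection{Diagrams, subdiagrams and towers}
A \emph{Bratteli diagram} $B$ has finite levels of vertices $V_0=\{v_0\},V_1,V_2,\dots$ and finitely many edges from each level to the next. Every vertex emits an edge, and every vertex other than $v_0$ receives one. We write $E(u,v)$ for the set of paths from $u$ to $v$, and $r(e)$ for the end of an edge or a finite path $e$. The diagram is \emph{simple} if for every $m$ there is $l>m$ such that $E(u,v)\ne\emptyset$ for all $u\in V_m$ and $v\in V_l$.

The infinite paths $x=(x_1,x_2,\dots)$ from $v_0$ form a compact metrizable space $X_B$. Those that begin with a given finite path $e$ form a nonempty clopen \emph{cylinder} $[e]$. For $w\in V_n$, the \emph{tower} $X_w^{(n)}$ is the set of paths through $w$. It is the disjoint union of the $h_w^{(n)}$ cylinders $[e]$, $e\in E(v_0,w)$, which we call its \emph{floors}. The towers of one level partition $X_B$.

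A \emph{subdiagram} $\ov B$ is a subgraph of $B$ which is itself a Bratteli diagram, with levels $W_n\subset V_n$. It is a \emph{vertex subdiagram} if $W_n\neq V_n$ for $n\ge1$ and it contains all edges of $B$ between its vertices. Let $Y_n$ be the set of paths in $X_B$ whose first $n$ edges lie in $\ov B$. These clopen sets decrease to $X_{\ov B}$. The set $Y_n$ is the union of $\ov h_w^{(n)}$ floors from each tower $X_w^{(n)}$ with $w\in W_n$. We put
$$
\rho_n=\max_{w\in W_n}\frac{\ov h_w^{(n)}}{h_w^{(n)}},\qquad \rho=\inf_{n\ge1}\rho_n .
$$
Condition (\ref{cond}) says exactly that $\rho=0$.

\subsection{Invariant measures}
Unless stated otherwise, a measure is a Borel probability measure on $X_B$. The measures form a weak$^*$ compact convex set, on which $\mu\mapsto\mu(U)$ is continuous for every clopen set $U$.

Let $M_n$ be the set of measures that give equal mass to any two floors of the same tower of level $n$. This set is compact and convex. Splitting each floor according to its next edge shows that $M_{n+1}\subset M_n$.

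The elements of $M=\bigcap_n M_n$ are the \emph{invariant} measures. Equivalently, they are the measures preserved by all the maps $[e]\to[e']$, $r(e)=r(e')$, that replace the initial segment $e$ by $e'$. These maps generate the tail equivalence relation. A measure $\mu\in M$ is \emph{ergodic} if every tail-invariant Borel set $A$ has measure $0$ or $1$. For such a set $A$, the above map sends $A\cap[e]$ onto $A\cap[e']$. Hence the conditional measure $\mu_A=\mu(\,\cdot\cap A)/\mu(A)$ belongs to $M$ whenever $\mu\in M$ and $\mu(A)>0$.

\section{The largest measure of the path space of a subdiagram}\label{main section}

\begin{thm}\label{main}
Let $\ov B$ be any subdiagram of any Bratteli diagram $B$. Then $\rho_n\downarrow\rho$, every invariant measure $\mu$ satisfies $\mu(X_{\ov B})\le\rho$, and equality holds for some ergodic measure. In particular, condition (\ref{cond}) holds if and only if $\mu(X_{\ov B})=0$ for every ergodic measure $\mu$.
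\end{thm}

\begin{proof}
For $\mu\in M_n$, counting floors gives
\begin{equation}\label{count}
\mu(Y_n)=\sum_{w\in W_n}\frac{\ov h_w^{(n)}}{h_w^{(n)}}\,\mu(X_w^{(n)})\le\rho_n .
\end{equation}
Equality is attained in $M_n$: take a tower with the largest ratio and put equal masses at one point of each of its floors. Since $M_n$ and $Y_n$ decrease, it follows that $\rho_n\downarrow\rho$, and that $\mu(X_{\ov B})=\lim_n\mu(Y_n)\le\rho$ for all $\mu\in M$. It also follows that the compact convex sets
$$
K_n=\{\mu\in M_n:\ \mu(Y_n)\ge\rho\}
$$
are nonempty and decreasing. Their intersection
$$
K=\{\mu\in M:\ \mu(X_{\ov B})=\rho\}
$$
is therefore nonempty, compact and convex, so it has an extreme point $\mu$.

This measure is ergodic. Otherwise $\mu=\mu(A)\mu_A+\mu(A^c)\mu_{A^c}$ for a tail-invariant set $A$ with $0<\mu(A)<1$. The distinct invariant measures $\mu_A$ and $\mu_{A^c}$ each give $X_{\ov B}$ mass at most $\rho$, hence exactly $\rho$. Thus both lie in $K$, and $\mu$ is not extreme.
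\end{proof}

The path estimate of \cite[Lemma 4.5]{ABKK}, from which the criterion is derived there, now becomes a consequence of it. For thin subdiagrams, estimates of this kind go back to \cite{GPS04}.

\begin{corol}
Let $B$ be simple and let $\ov B$ be thin. For all $m\geq1$ and $C>0$ there is $N>m$ such that $|E(w,v)|\ge C\,\ov h_v^{(N)}$ for all $w\in V_m$ and $v\in W_N$.
\end{corol}

\begin{proof}
Choose $l>m$ such that every vertex of $V_m$ is joined to every vertex of $V_l$, and let $H=\max_{u\in V_l}h_u^{(l)}$. For $N>l$ we have
$$
\ov h_v^{(N)}\le\rho_N h_v^{(N)}\le\rho_N H\sum_{u\in V_l}|E(u,v)|\le\rho_N H\,|E(w,v)| .
$$
By Theorem~\ref{main}, $\rho_N\to0$, so $C\rho_N H\le 1$ for large $N$.
\end{proof}

Let $\ov\mu$ be an invariant probability measure on $X_{\ov B}$, and let $\ov p_w^{(n)}$ be its value on a cylinder ending at $w\in W_n$. It extends by invariance to a possibly infinite measure $\wh{\ov\mu}$, carried by the paths that eventually stay in $\ov B$. The paths that stay in $\ov B$ from level $n$ on receive mass $\sum_{w\in W_n}h_w^{(n)}\ov p_w^{(n)}$, and the total mass $\wh{\ov\mu}(X_B)$ is the limit of these sums. The next statement contains \cite[Corollary 4.7]{ABKK} and its converse.

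\begin{corol}
One always has $\wh{\ov\mu}(X_B)\ge1/\rho$, where $1/0=\infty$. If $\rho>0$, then equality holds for some $\ov\mu$. Hence $\ov B$ is thin if and only if every invariant probability measure on $X_{\ov B}$ has an infinite extension.
\end{corol}

\begin{proof}
The inequality follows from
$$
\sum_{w\in W_n}h_w^{(n)}\ov p_w^{(n)}\ge\frac1{\rho_n}\sum_{w\in W_n}\ov h_w^{(n)}\ov p_w^{(n)}=\frac1{\rho_n}.
$$
If $\rho>0$, take $\mu\in M$ with $\mu(X_{\ov B})=\rho$, and let $\ov\mu$ be the restriction of $\mu/\rho$ to $X_{\ov B}$. This is an invariant probability measure on $X_{\ov B}$, and $h_w^{(n)}\ov p_w^{(n)}\le\mu(X_w^{(n)})/\rho$. Summing over $w$ gives $\wh{\ov\mu}(X_B)\le1/\rho$.
\end{proof}

\section{The criterion for a single measure}\label{single}

For one fixed measure, condition (\ref{cond}) must be relaxed by allowing exceptional towers of small total measure.

\begin{prop}
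Let $\mu$ be an invariant measure. Then $\mu(X_{\ov B})=0$ if and only if for every $\varepsilon>0$ there is $n$ such that the towers $X_w^{(n)}$, $w\in W_n$, with $\ov h_w^{(n)}/h_w^{(n)}\ge\varepsilon$ have total measure less than $\varepsilon$.
\end{prop}

\begin{proof}
Denote this total measure by $t_n$. The equality in (\ref{count}) gives
$$
\varepsilon t_n\le\mu(Y_n)\le\varepsilon+t_n .
$$
If $\mu(X_{\ov B})=0$, choose $n$ with $\mu(Y_n)<\varepsilon^2$; then $t_n<\varepsilon$. Conversely, $t_n<\varepsilon$ implies $\mu(X_{\ov B})<2\varepsilon$.
\end{proof}

We now show that unique ergodicity is exactly what is needed for (B) to hold without such exceptions. Let $B_N$ be the diagram with levels $V_0,V_N,V_{N+1},\dots$ obtained from $B$ by treating each path from $v_0$ to $V_N$ as a single edge. It has the same path space and invariant measures as $B$, and it is simple if $B$ is.

Only in the next proof do we use the pointwise ergodic theorem \cite{V74}. It says that if $\lambda$ is ergodic and $e\in E(v_0,u)$, then
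\begin{equation}\label{erg}
\frac{|E(u,r(x_n))|}{h^{(n)}_{r(x_n)}}\longrightarrow\lambda([e])\quad\mbox{for $\lambda$-almost every } x .
\end{equation}
This is reverse martingale convergence, since for large $n$ the quotient is the conditional probability of $[e]$ given $x_{n+1},x_{n+2},\dots$

\begin{prop}
For an ergodic measure $\mu$ on $B$, the following are equivalent:

(1) $\mu$ is the only ergodic measure on $B$;

(2) for every $N$, every vertex subdiagram $\ov B$ of $B_N$ with $\mu(X_{\ov B})=0$ satisfies (\ref{cond}).
\end{prop}

\begin{proof}
Theorem~\ref{main}, applied to $B_N$, shows that (1) implies (2).

Suppose that $\nu\ne\mu$ is another ergodic measure. Choose a path $e\in E(v_0,u)$ and a number $t$ with $\mu([e])<t<\nu([e])$. For levels $n$ beyond that of $u$, put
$$
U_n=\{v\in V_n:\ |E(u,v)|>t\,h_v^{(n)}\}.
$$
By (\ref{erg}), $\nu$-almost every path passes through $U_n$ for all large $n$, while $\mu$-almost every path avoids $U_n$ for all large $n$. So for $N$ large enough we have $U_n\ne V_n$ for all $n\ge N$, and the set
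$$
Z=\{x\in X_B:\ r(x_n)\in U_n\mbox{ for all }n\ge N\}
$$
satisfies $\nu(Z)>0$ and $\mu(Z)=0$. The vertices of levels $n\ge N$ visited by paths from $Z$ define a vertex subdiagram of $B_N$ with path space $Z$. For this subdiagram Theorem~\ref{main} gives $\rho\ge\nu(Z)>0$, so (2) fails.
\end{proof}

\section{Example}\label{example}

We finish with an explicit negative answer to (B). The diagram is a variant of one from \cite{BKMS13}, recalled in \cite[Example 3.6]{ABKK}, with entries chosen so that the products telescope.

Let $V_n=\{1,2\}$ for $n\ge1$, and join $v_0$ to each vertex of $V_1$ by one edge. Let the numbers of edges between $V_n$ and $V_{n+1}$ be given by
$$
F_n=\begin{pmatrix} n(n+2)&1\\ 1&n(n+2)\end{pmatrix},\qquad n\ge1 .
$$
This diagram is simple, and its path space is a Cantor set. For $i=1,2$, let $\ov B_i$ be the vertex subdiagram with $W_n=\{i\}$ for all $n\geq 1$. The rows of $F_n$ sum to $(n+1)^2$, so for either subdiagram
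$$
\rho_n=\frac{\ov h_i^{(n)}}{h_i^{(n)}}=\prod_{j=1}^{n-1}\frac{j(j+2)}{(j+1)^2}=\frac{n+1}{2n},\qquad \rho=\frac12 .
$$

By Theorem~\ref{main}, there is an ergodic measure $\mu$ with $\mu(X_{\ov B_2})=1/2$. The set of paths that eventually stay at vertex $2$ is tail invariant and contains $X_{\ov B_2}$, so it has full measure. It is disjoint from $X_{\ov B_1}$. Therefore $\mu(X_{\ov B_1})=0$, although $\ov h_1^{(n)}/h_1^{(n)}>1/2$ for every $n$.

\end{document}
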